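\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}
\title[Yang-Mills in temporal and Lorenz gauge]{\bf Sharp low regularity well-posedness for the Yang-Mills system in Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to endpoints, the regularity needed for local well-posedness of the Yang-Mills system on $\R^{1+3}$ with large data in $\hH^{s,r}$, $1<r\le2$. In temporal gauge the threshold is $s=\max(\frac3r-1,\frac2r-\frac13)$. This is the scaling exponent for $r\le\frac32$. For Sobolev data it equals $\frac23$, whereas earlier results require $s>\frac34$. In Lorenz gauge the potential may have any subcritical regularity $s>\frac3r-1$, and the threshold for the regularity $l\in[s-1,s]$ of the curvature is $l=\frac s2+\frac1r-1$. Below these thresholds we prove norm inflation.
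\end{abstract}
\maketitle

\section{Introduction}

We fix one of the groups $\mathcal G=SO(n,\R)$, $SU(n,\mathbb C)$ and write $\mathfrak g$ for its Lie algebra. To a potential $A_\alpha:\R^{1+3}\to\mathfrak g$ belong the covariant derivative $D_\alpha=\partial_\alpha+[A_\alpha,\cdot\,]$ and the curvature $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]$. We study the Yang-Mills system
\begin{equation}\label{YM}
D^\alpha F_{\alpha\beta}=0 .
\end{equation}
Indices are raised with $\mathrm{diag}(-1,1,1,1)$, Latin indices are spatial, repeated indices are summed, and $\bA=(A_1,A_2,A_3)$.

Regularity is measured by $\|f\|_{\hH^{s,r}}=\|\ang\xi^s\widehat f\|_{L^{r'}}$, where $\frac1r+\frac1{r'}=1$. The symmetry $A\mapsto\lambda A(\lambda t,\lambda x)$ singles out the exponent
$$s_c=\tfrac3r-1$$
for $A$, and $s_c-1$ for $F$. Solutions are also mapped to solutions by the gauge transformations
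\begin{equation}\label{GT}
A_\alpha\longmapsto UA_\alpha U^{-1}-(\partial_\alpha U)U^{-1},\qquad U:\R^{1+3}\to\mathcal G .
\end{equation}
Our results concern the temporal gauge $A_0=0$ and the Lorenz gauge $\partial^\alpha A_\alpha=0$.

For $r=2$, finite energy data were treated by Klainerman and Machedon \cite{KM}. Tao \cite{Ta} reached $s>\frac34$ in temporal gauge for small data, and Oh and Tataru \cite{OT} removed the smallness (see also Gavrus \cite{Ga}). To our knowledge this exponent has not been lowered since. For the simpler Maxwell-Klein-Gordon system in Coulomb gauge, Machedon and Sterbenz \cite{MS} obtained the whole range $s>\frac12$.

In Lorenz gauge one uses separate exponents $s$ for $A$ and $l$ for $F$. After the finite energy theory of Selberg and Tesfahun \cite{ST}, Tesfahun \cite{T} obtained $(s,l)=(\frac67+,-\frac1{14}+)$. Pecher lowered this to $(\frac34+,-\frac18+)$ and to $(\frac57+,-\frac17+)$; see \cite{P1} and the introduction of \cite{P}. Hong \cite{H} treated critical data with additional angular regularity. As reported in \cite{P2}, he also showed that the flow map is not $C^2$ if $s>2l+1$. Fourier-Lebesgue data were considered by Pecher \cite{P}, following Gr\"unrock \cite{G,G1}. He proved local well-posedness in Lorenz gauge for
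\begin{equation}\label{old}
s=\tfrac{16}{7r}-\tfrac27+\delta,\qquad l=\tfrac{15}{7r}-\tfrac87+\delta,\qquad\delta>0 .
\end{equation}
Here $s$ stays more than $\frac57(1-\frac1r)$ above $s_c$, so that scaling is approached only as $r\to1$.

We show that (\ref{old}) can be replaced by
\begin{equation}\label{new}
s=\tfrac3r-1+\delta,\qquad l=\tfrac5{2r}-\tfrac32+\delta
\end{equation}
for every $1<r\le2$. For $r=2$ this is $(\frac12+,-\frac14+)$. In temporal gauge, without any additional regularity of the curvature, we prove local well-posedness for
$$s>s_*:=\max\left(\tfrac3r-1,\ \tfrac2r-\tfrac13\right)$$
and norm inflation for $s<s_*$. Thus the scaling exponent is the true threshold in this gauge exactly when $r\le\frac32$, and the threshold in $H^s$ is $\frac23$. We do not treat the endpoints. For $r>\frac32$ we also leave open whether another gauge, such as the Coulomb gauge, admits $s_c<s\le s_*$.

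We solve the equations in a gauge of Coulomb type and transform afterwards. This order of steps is used in \cite{KM} and, with the caloric gauge, in \cite{OT1}. The usual bilinear estimates fail for a single interaction, in which a potential of low frequency and high modulation acts on a wave of high frequency. Only the component of the potential along the direction of the wave matters there. We integrate this component over translates of the light cone in Fourier space. By Schur's test the resulting norm is suited to all $r$ at once. It takes the place of the norms of $L^1_tL^\infty_x$ type in \cite{KT,KrT}. Its propagation rests on the cancellation between the elliptic and the hyperbolic part of the potential, which was discovered in \cite{MS} and used for Yang-Mills in four space dimensions by Krieger and Tataru \cite{KrT}. To reach scaling up to $r=\frac32$ we also use the $L^{3/2}\to L^3$ bound for circular means.

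Chapter 2 contains the theorems, and chapter 3 some facts about products, linear equations and the data. In chapter 4 we rewrite the system and list the four estimates to which it reduces. The bilinear tools are developed in chapter 5. In chapter 6 we prove the four estimates and well-posedness, and in chapter 7 norm inflation.

\section{Main results}

With $E_j=F_{0j}$, the system (\ref{YM}) consists of the evolution equations
\begin{equation}\label{Ev}
D_0E_i=D_jF_{ji}
\end{equation}
and the Gauss law $\varrho:=D_jE_j=0$. Every smooth potential satisfies
\begin{equation}\label{Id}
D_0(D_jE_j)=D_i(D_0E_i-D_jF_{ji}) .
\end{equation}
Hence (\ref{Ev}) implies $D_0\varrho=0$, so that $|\varrho(t,x)|$ does not depend on $t$. In either of our two gauges, (\ref{Ev}), the Bianchi identity and the definition of $E$ form a semilinear symmetric hyperbolic system for $(A,F)$. Smooth solutions are therefore unique and have finite speed of propagation.

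From now on $1<r\le2$ is fixed, and $\hH^s=\hH^{s,r}$. The data are $a=(a_0,\ba)=A(0)$ and $f=F(0)$, where
$$f_{jk}=\partial_ja_k-\partial_ka_j+[a_j,a_k],$$
and $a_0=0$ in temporal gauge. They determine $\partial_tA(0)$ and $\partial_tF(0)$. We put $e_j=f_{0j}$ and $\varrho_0=\partial_je_j+[a_j,e_j]$. For $s>s_c$ and $s-1\le l\le s$, let $\mathcal D^{s,l}$ be the set of data with
$$(a,f,\varrho_0)\in\hH^s\times\hH^l\times\hH^{l+1}.$$
Sizes and distances are taken in this product. Yang-Mills data have $\varrho_0=0$; we admit $\varrho_0\ne0$ because it makes approximation easy. Data are called smooth if they belong to every $\hH^k$. Such data are dense in $\mathcal D^{s,l}$ by Lemma \ref{LData}.

\begin{Def}
The problem is locally well-posed in $\mathcal D^{s,l}$, in a given gauge, if for every $R$ there is $T>0$ with the following property. For smooth data of size at most $R$, (\ref{Ev}) has a smooth solution on $[0,T]$ in this gauge, and $(A,F)\in C^0([0,T],\hH^s\times\hH^l)$ is a Lipschitz function of these data.
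\end{Def}

\begin{theorem}\label{T1}
In temporal gauge the problem is locally well-posed in $\mathcal D^{s,s-1}$ for every $s>s_*=\max(\frac3r-1,\frac2r-\frac13)$.
\end{theorem}

\begin{theorem}\label{T2}
In Lorenz gauge the problem is locally well-posed in $\mathcal D^{s,l}$ if
$$s>\tfrac3r-1,\qquad s-1\le l\le s,\qquad l>\tfrac s2+\tfrac1r-1 .$$
\end{theorem}

Both (\ref{old}) and (\ref{new}) satisfy these conditions.

\begin{Cor}
In both theorems the solution map has a unique continuous extension to all data of size less than $R$, and the extension is Lipschitz. If $\varrho_0=0$, it gives a solution of (\ref{YM}) in the sense of distributions, in the prescribed gauge, with
$$(A,F)\in C^0([0,T],\hH^s\times\hH^l)\cap C^1([0,T],\hH^{s-1}\times\hH^{l-1}).$$
\end{Cor}
\begin{proof}
The extension exists by density. The products $[A,A]$ and $[A,F]$ pass to the limit by (\ref{Pr2}) below. The charges of the approximating solutions tend to zero in $L^\infty_tL^2_x$, since $|\varrho|$ is conserved. The time derivatives are read off from the equations.
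\end{proof}

\begin{theorem}\label{T3}
Let $\mathfrak g$ be non-abelian. Consider either
\begin{itemize}
\item[(a)] the temporal gauge, $s<s_*$ and $l=s-1$, or
\item[(b)] the Lorenz gauge, $s>s_c$ and $s-1\le l<\frac s2+\frac1r-1$.
\end{itemize}
There is $T_0>0$ such that for each $t\in(0,T_0]$ one can find smooth solutions $A^n$ of (\ref{YM}) on $[0,T_0]$ with $a_0^n=e^n=0$, $\ba^n\in C_c^\infty$ and
$$\|\ba^n\|_{\hH^{l+1}}\to0,\qquad\|A^n(t)\|_{\hH^s}\to\infty .$$
\end{theorem}

If $s>s_c$, these data tend to zero in $\mathcal D^{s,l}$.

We use the following notation. We put
$$p=r',\qquad\gamma=\max(0,\tfrac3p-1),\qquad\text{so that}\quad s_c=2-\tfrac3p,\quad s_*=s_c+\tfrac\gamma3 .$$
Points of Fourier space are $q=(\tau,\xi)$, and $u=\int e^{i(t\tau+x\cdot\xi)}\widehat u\,dq$. We set $\ang x=\max(1,|x|)$, and $\Lambda$ has the symbol $\ang\xi$. For a large dyadic number $M$, let $P$ have the symbol $1_{|\xi|\ge M}$, and let $\Pi=1-P\nabla\Delta^{-1}\dv$. A bound with a factor $N^{0+}$ holds with every positive power of $N$. Finally $\delta>0$ is small in terms of $r,s,l$, and
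$$\epsilon=\delta/20,\qquad b=\tfrac1r+\epsilon .$$

\begin{Def}
For $\iota\in\{0,\pm1\}$ the spaces $X^{s,\beta}_\iota$, $H^{s,\beta}$ and $Y^s$ are defined by
\begin{gather*}
\|u\|_{X^{s,\beta}_\iota}=\|\ang\xi^s\ang{\tau-\iota|\xi|}^\beta\widehat u\|_{L^p},\qquad
\|u\|_{H^{s,\beta}}=\|\ang\xi^s\ang{|\tau|-|\xi|}^\beta\widehat u\|_{L^p},\\
Y^s=X_0^{s+1,b-1}\cap X_0^{s,b}.
\end{gather*}
\end{Def}

\section{Preliminaries}

\begin{lemma}\label{LPr}
On $\R^n$ we have $\hH^{s_1}\cdot\hH^{s_2}\subset\hH^{s_0}$ if
$$s_0\le\min(s_1,s_2),\qquad s_1+s_2-s_0>\tfrac nr,\qquad s_1+s_2>n(1-\tfrac2p).$$
\end{lemma}
\begin{proof}
Let the factors have dyadic frequencies $N_1\le N_2$, and let the product have frequency $N_0$. The convolution $L^p\times L^p\to L^p$ has norm $\lesssim N_1^{n/r}$ by Young's inequality, which suffices if $N_1\ll N_2$. If $N_1\sim N_2$, use the bound $N_0^{n/p}N_1^{n(1-2/p)}$, which follows from Cauchy-Schwarz.
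\end{proof}

In particular, on $\R^3$, for $s>s_c$ and $0\le\delta'\le\delta$,
\begin{align}
\hH^{s+1-\delta'}\cdot\hH^k&\subset\hH^k&&(s-2\le k\le s+1-\delta'),\label{Pr1}\\
\hH^s\cdot\hH^k&\subset\hH^{k-1+\delta}&&(s-1\le k\le s).\label{Pr2}
\end{align}
By Minkowski's inequality, a product law in $t$ and one in $x$ combine to a product law for the spaces $X_0^{s,\beta}$.

Fix $\chi\in C_c^\infty(-2,2)$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$. Put $\chi_T=\chi(t/T)$ for $T\le\frac14$. For $\frac1r<\beta\le1$ we have $X_\iota^{s,\beta}\subset C^0(\R,\hH^s)$ and, by \cite[Section 2]{G},
\begin{equation}\label{Lin}
\Big\|\chi e^{i\iota t\Lambda}g+\chi\int_0^te^{i\iota(t-t')\Lambda}G\,dt'\Big\|_{X^{s,\beta}_\iota}\lesssim\|g\|_{\hH^s}+\|G\|_{X_\iota^{s,\beta-1}} .
\end{equation}
Since $\|\chi_T\|_{\hH^k(\R)}\lesssim T^{1/r-k}$ for $k\ge0$, Lemma \ref{LPr} with $n=1$ gives
\begin{equation}\label{Cut}
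\|\chi_TG\|_{X_\iota^{s,\beta-1}}\lesssim T^{\nu/2}\|G\|_{X_\iota^{s,\beta-1+\nu}}\qquad(0<\nu\le1-\beta).
\end{equation}
It also shows that multiplication by $\chi_T$ has norm $\lesssim T^{-\epsilon}$ on $X_\iota^{s,b}$ and on $Y^s$.

All fixed point problems below are given by polynomials or entire power series which commute with spatial translations. They are uniform contractions for data in a ball. The fixed point is then a Lipschitz and $C^\infty$ function of the data. Translate the data by $y$ and differentiate in $y$. This shows that for smooth data all spatial derivatives of the fixed point lie in the solution space. We use these facts without further comment.

The first part of the next lemma is a large data version of a device from \cite{Ta}.

\begin{lemma}\label{LData}
Let $s>s_c$, $s-1\le l\le s$ and $M\ge M_0(R)$. For data of size at most $R$ there is a $\mathfrak g$-valued $\psi$ with $\|\psi\|_{\hH^{s+1}}\lesssim R$ such that $U=e^\psi$ transforms $\ba$ into a field $\ba'=\Pi\ba'$. The new data have size at most $C(R)$, and $\|\ba'\|_{\hH^{l+1}}\le C(R,M)$. In these norms everything depends smoothly and Lipschitz continuously on the data. Moreover, smooth data are dense in $\mathcal D^{s,l}$.
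\end{lemma}
\begin{proof}
We have $\ba'=\ba-\nabla\psi+\mathcal R$. Each term of the power series $\mathcal R$ is a product of $\ba$ or $\nabla\psi$ with at least one factor $\psi$. We have to solve $\psi=\Delta^{-1}P\dv(\ba+\mathcal R)$. For $\psi=P\psi$ we have $\|\psi\|_{\hH^{s+1-\delta}}\le M^{-\delta}\|\psi\|_{\hH^{s+1}}$, so this is a contraction by (\ref{Pr1}). The size of the new data is bounded by (\ref{Pr1}). Next,
$$a_k'=(1-P)a_k'+\Delta^{-1}P\partial_j(f'_{jk}-[a_j',a_k']).$$
By (\ref{Pr2}), each use of this identity gains $\delta$ derivatives until $\hH^{l+1}$ is reached.

For the density we approximate $\psi$ and $a_0$ separately, and may thus assume $s=l+1$. The identity
\begin{equation}\label{eL}
(1-\Pi)e=\nabla\Delta^{-1}P(\varrho_0-[a_j,e_j])
\end{equation}
is a contraction for $(1-\Pi)e$ in $\hH^{s-1}$, by (\ref{Pr2}). It determines $e$ from $(\ba,\Pi e,P\varrho_0)$. Replace these three by smooth approximations. The resulting data are smooth, and they converge in $\mathcal D^{s,s-1}$, because $(1-P)\varrho_0$ depends continuously on $(\ba,e)$.
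\end{proof}

\section{Reformulation of the problem and null structure}

Let $s>s_*$. We impose the temporal gauge at low and the Coulomb gauge at high frequencies:
$$A_0=PA_0,\qquad\bA=\Pi\bA .$$
Put $A_\pm=\frac12(\bA\mp i\Lambda^{-1}\Pi E)$ and $w=\Lambda^{-1}(1-\Pi)E$, so that
$$\bA=A_++A_-,\qquad E=i\Lambda(A_+-A_-)+\Lambda w .$$
We apply $\Pi$ to (\ref{Ev}), and both $\Pi$ and $1-\Pi$ to $\partial_t\bA=E+\nabla A_0-[A_0,\bA]$. This leads to the following system for $V=(A_+,A_-,A_0,w,\varrho)$:
\begin{equation}\label{Sys}
\begin{aligned}
(\partial_t\mp i\Lambda)A_\pm&=\mathcal N_\pm(V):=-\tfrac12\Pi[A_0,\bA]\mp\tfrac i2\Lambda^{-1}(\Pi\mathcal H+\mathcal L\bA),\\
A_0&=\mathcal M_0(V):=\Delta^{-1}P([A_j,E_j]+\partial_j[A_0,A_j]-\varrho),\\
w&=\mathcal M(V):=\Lambda^{-1}\nabla\Delta^{-1}P(\varrho-[A_j,E_j]),\\
\partial_t\varrho&=-[A_0,\varrho].
\end{aligned}
\end{equation}
Here $\mathcal L=(1-P)(\Lambda^2+\Delta-\nabla\dv)$ is a bounded multiplier, and
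$$\mathcal H_i=\partial_j[A_j,A_i]+[A_j,\partial_jA_i-\partial_iA_j]+[A_j,[A_j,A_i]]-[A_0,E_i].$$

We write the Fourier transform of a quadratic term at $q_0=q_1+q_2$ as an integral over $|\xi_1|\le|\xi_2|$, adding the two orders of the factors. Let $u=\widehat A_{\iota_1}(q_1)$ and $u'=\widehat A_{\iota_2}(q_2)$. Their contribution to $\mathcal H$ is
\begin{equation}\label{SymH}
i[(\xi_0+\xi_2)\cdot u,u']+i[(\xi_0+\xi_1)\cdot u',u]+i(\xi_1-\xi_2)[u_j,u_j'],
\end{equation}
and their contribution to $[A_j,E_j]$ is
\begin{equation}\label{SymE}
-i(\iota_1\ang{\xi_1}-\iota_2\ang{\xi_2})[u_j,u_j'].
\end{equation}
If all $|\xi_j|\ge M$, then $u\perp\xi_1$ and $u'\perp\xi_2$. After applying $\Pi$, the three terms of (\ref{SymH}) then have symbols of size at most
\begin{equation}\label{Null}
\frac{|\xi_1\times\xi_2|}{|\xi_1|},\qquad\frac{|\xi_1\times\xi_2|}{|\xi_2|},\qquad\frac{|\xi_1\times\xi_2|}{|\xi_0|}.
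\end{equation}
This is the null structure of \cite{KM}. We supplement it by the following seminorm.

\begin{Def}
Let $\mu\ge M$ and $d$ be dyadic, let $\xi'\in\R^3$ with $|\xi'|\ge100\mu$, and let $c\in\R$ with $100\ang c\le d$. For either sign put $\phi(\xi)=\pm(|\xi'+\xi|-|\xi'|)$ and
$$K=\{q:\ \mu\le|\xi|<2\mu,\ \ d\le||\tau|-|\xi||<2d,\ \ |\tau-\phi(\xi)-c|\le2\}.$$
With $\delta_0=\frac12(s-s_*)$, and the supremum taken over all these choices,
$$\|A\|_Z=\sup\ \mu^{\delta_0}\int_K|\widehat A_0-\nabla\phi\cdot\widehat\bA|\,dq .$$
\end{Def}

\begin{lemma}\label{LK}
Let $K\ne\emptyset$, $\theta=(d/\mu)^{1/2}$, $N'=|\xi'|$ and $v=\nabla\phi$. On $K$ we have $|\xi|^2-\tau^2\sim\mu d$, and in particular $\theta\lesssim1$. The projection $K'$ of $K$ to $\xi$-space lies in a box of size $\sim\mu\times\mu\theta\times\mu\theta$, so that $|K'|\lesssim\mu^2d$. On $K'$,
$$|\Pi v|\lesssim\theta,\qquad|\phi(\xi)-v\cdot\xi|\lesssim\mu d/N'.$$
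\end{lemma}
\begin{proof}
We have $|\phi|\le|\xi|$ and $|\tau-\phi|\le3d/100$. Hence $|\tau|<|\xi|$ and $|\xi|-|\phi|\sim d$. Let $\vartheta$ be the angle between $\xi'$ and $\xi'+\xi$. Then
$$|\xi|^2-\phi^2=2N'|\xi'+\xi|(1-\cos\vartheta),\qquad|\phi-v\cdot\xi|=N'(1-\cos\vartheta).$$
Thus $\vartheta\sim\mu\theta/N'$. By the law of sines, $\xi$ makes an angle $\lesssim\theta$ with the lines spanned by $\xi'$ and by $v$.
\end{proof}

We work with those $V$ for which $\Pi A_\pm=A_\pm$ and $\bA,E,A_0,w,\varrho$ are $\mathfrak g$-valued. Put
$$\|V\|=\sum_\pm\|A_\pm\|_{X^{s,b}_\pm}+\|A_0\|_{Y^s}+\|w\|_{Y^s}+\|\varrho\|_{X_0^{s,b}}.$$
Let $V_T$ be $V$ with $A_0$ replaced by $\chi_TA_0$. For data with $\ba=\Pi\ba$ let $a_\pm=\frac12(\ba\mp i\Lambda^{-1}\Pi e)$, and define $V\mapsto V'$ by
\begin{equation}\label{It}
\begin{gathered}
A_\pm'=\chi e^{\pm it\Lambda}a_\pm+\chi\int_0^te^{\pm i(t-t')\Lambda}\chi_T\mathcal N_\pm(V_T)\,dt',\\
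A_0'=\mathcal M_0(V),\qquad w'=\mathcal M(V),\qquad\varrho'=\chi\varrho_0-\chi\int_0^t\chi_T[A_0,\varrho]\,dt'.
\end{gathered}
\end{equation}
A fixed point solves (\ref{Sys}) on $[0,T]$. We shall prove the following estimates, in which $C$ does not depend on $M$:
\begin{align}
\|\mathcal M_0(V)\|_{Y^s}+\|\mathcal M(V)\|_{Y^s}&\le CM^{-\delta}(1+\|V\|)\|V\|,\label{E1}\\
\|[A_0,\varrho]\|_{X_0^{s,b-1+\delta}}&\le C\|V\|^2,\label{E2}\\
\|\mathcal N_\pm(V)\|_{X_\pm^{s,b-1+\delta}}&\le C_M(1+\|V\|^2+\|A\|_Z)\|V\|,\label{E3}\\
\|(\chi_TA_0',\bA')\|_Z&\le C_MT^{-2\epsilon}(1+\|V\|^2)\|V\|+C\|V'\|.\label{E4}
\end{align}
All terms are estimated as multilinear operators, so that the corresponding bounds for differences hold as well.

\section{Bilinear estimates}

We begin with two known tools. The first is a special case of the integrals in \cite{FK}. In terms of $\rho_1=|\eta|$ and $\rho_2=|\zeta-\eta|$, Lebesgue measure on $\R^3$ becomes $2\pi\rho_1\rho_2|\zeta|^{-1}d\rho_1d\rho_2$. Hence, for any interval $J$ and any $\tau$,
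\begin{equation}\label{Bip}
\big|\{\eta:\ \rho_1\in J,\ \rho_1\lesssim N_1,\ \rho_2\lesssim N_2,\ |\tau-\rho_1\pm\rho_2|\lesssim1\}\big|\lesssim|J|\frac{N_1N_2}{|\zeta|}.
\end{equation}

The second is the improved Strichartz estimate of Klainerman and Tataru \cite{KT}, which in three dimensions loses a logarithm. Let $N,L\ge1$ be dyadic. A \emph{block of type} $(N,L,\iota)$ is a nonnegative function of $q$ supported in $N\le\ang\xi<2N$, $L\le\ang{\tau-\iota|\xi|}<2L$.

\begin{lemma}\label{LStr}
Let $1\le\mu\lesssim N$ and $u_j\ge0$.

(a) Let $\Gamma$ be a translate of a set $\{\ang\xi\sim N,\ |\xi-\zeta|\lesssim\mu,\ |\tau\mp|\xi||\lesssim1\}$. Then
$$\int_\Gamma u_1*u_2\lesssim N\mu^{1+}\|u_1\|_{L^2_\xi L^1_\tau}\|u_2\|_{L^2_\xi L^1_\tau}.$$

(b) Let $u_1$ be a block of type $(N,L,\pm1)$, and let one of $u_1,u_2,u_3$ be supported in $|\xi|\lesssim\mu$. Then
$$(u_1*u_2*u_3)(0)\lesssim(N\mu^{1+}L)^{1/2}\|u_1\|_{L^2}\|u_2\|_{L^2_\xi L^1_\tau}\|u_3\|_{L^2}.$$
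\end{lemma}
\begin{proof}
Up to translation, majorize $1_\Gamma$ by $k=\chi((\tau\mp|\xi|)/C)k_0(\xi)$, where $k_0$ is a sum of $O(1)$ bump functions on the scale $\mu/C$. Stationary phase in the two angular directions gives
$$|\check k(t,x)|\lesssim\ang t^{-2}\mu^3\ang{t\mu^2/N}^{-1};$$
for $N\sim1$ this is trivial. Thus $\|\check k\|_{L^1_tL^\infty_x}\lesssim N\mu\log(2\mu)$. Since $\|\check u\|_{L^\infty_tL^2_x}\lesssim\|u\|_{L^2_\xi L^1_\tau}$, we obtain (a).

We also obtain $\int k|\widehat G|^2\lesssim N\mu^{1+}\|G\|^2_{L^2_tL^1_x}$. By duality, $\|\check u\|^2_{L^2_tL^\infty_x}\lesssim N\mu^{1+}\|u\|_{L^2}^2$ for $u$ supported in $\Gamma$. For (b), cut $u_1$ into $O(L)$ layers of unit thickness, and cut all three functions into spatial cubes of side $\mu$. Apply H\"older's inequality in $L^2_tL^\infty_x\times L^\infty_tL^2_x\times L^2_tL^2_x$. Only $O(1)$ cubes occur for the function of low frequency, so Cauchy-Schwarz sums the cubes.
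\end{proof}

The next lemma is a version on $S^2$ of the $L^p$-improving property of circular means (cf. \cite{Str}). We need it uniformly in the radius.

\begin{lemma}\label{LCirc}
Let $J\subset[-1,1]$ be an interval of length at most $h\le1$, and let $\lambda=h+\mathrm{dist}(J,\{\pm1\})$. Then
$$\Big\|\int_{S^2}1_J(\omega\cdot\omega')g(\omega')\,d\omega'\Big\|_{L^3(S^2)}\lesssim h\lambda^{-1/3}\log(2/h)\,\|g\|_{L^{3/2}(S^2)}.$$
\end{lemma}
\begin{proof}
We may assume $|J|=h$. For a kernel $k(\omega\cdot\omega')$, interpolation bounds the norm $L^{3/2}\to L^3$ by $\|k\|_\infty^{1/3}\|k\|_{L^2\to L^2}^{2/3}$. For $k=1_{J'}/|J'|$ this is $\lesssim|J'|^{-1/3}$, which settles the case $\lambda\lesssim h$.

Otherwise choose intervals $J=J_0\subset\dots\subset J_m$ with $|J_j|=2^jh$ and $|J_m|\sim\mathrm{dist}(J_m,\{\pm1\})\sim\lambda$. It remains to treat the differences $k_j=1_{J_j}/|J_j|-1_{J_{j+1}}/|J_{j+1}|$. By the Funk-Hecke formula their eigenvalues are $2\pi\int k_jP_n$, with the Legendre polynomials $P_n$. On $J_m$ we have $|P_n|\lesssim n^{-1/2}\lambda^{-1/4}$ and $|P_n'|\lesssim n^{1/2}\lambda^{-3/4}$, by \cite[Theorem 7.32.2]{Sz}. Since $\int k_j=0$, the eigenvalues are
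$$\lesssim\min\big(n^{-1/2}\lambda^{-1/4},\ |J_j|n^{1/2}\lambda^{-3/4}\big)\le(|J_j|/\lambda)^{1/2}.$$
Hence each $k_j$ has norm $\lesssim\lambda^{-1/3}$ from $L^{3/2}$ to $L^3$.
\end{proof}

\begin{lemma}\label{LFix}
Let $1\le\mu\lesssim N$ and $\kappa=\min(N/\mu,\mu)$. For $f_1,f_2\ge0$ supported in $\ang\eta\sim N$ put
$$I(\xi)=\int f_1(\eta)f_2(\xi-\eta)\,1_{\{|\tau-|\eta|\mp|\xi-\eta||\le2\}}\,d\eta .$$
Then, for $2\le p\le\infty$ and uniformly in $\tau$,
$$\|I\|_{L^p(\ang\xi\sim\mu)}\lesssim\mu^{0+}\kappa^\gamma N^{3-6/p}\mu^{3/p-1}\|f_1\|_{L^p}\|f_2\|_{L^p}.$$
\end{lemma}
\begin{proof}
By interpolation it suffices to obtain the constants $N^3/\mu$, $\min(N^{1/2},\mu)$ and $\mu^{0+}N$ for $p=\infty$, $2$ and $3$. We call the upper sign elliptic and the lower sign hyperbolic. Let $\mathcal Tg$ denote $I$ with $f_1=g$ and with $f_2$ replaced by $1$. By Cauchy-Schwarz, $I^2\le\mathcal T(f_1^2)\,\mathcal T(f_2^2)$, with $\tau$ replaced by $\pm\tau$ in the second factor. A bound for $\mathcal T:L^{p/2}\to L^p$ therefore gives the same bound for $I$.

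{\bf The case $p=\infty$.} The constant $N^3/\mu$ follows from (\ref{Bip}), and is trivial for $\mu\sim1$. In the elliptic case $|\eta|=\tau/2+O(\mu)$, and we even get $N^2$.

{\bf The case $p=2$.} Let $\varsigma_\rho$ be surface measure on $|\eta|=\rho$. The Stein-Tomas theorem \cite{St} states that $\|(f\varsigma_\rho)^\vee\|_{L^4}\lesssim\rho^{1/4}\|f\|_{L^2(\varsigma_\rho)}$. Now $I$ is the integral of $f_1\varsigma_{\rho_1}*f_2\varsigma_{\rho_2}$ over $|\tau-\rho_1\mp\rho_2|\le2$. Plancherel and Cauchy-Schwarz give the constant $N^{1/2}$. On the other hand, for fixed $\eta$ the admissible $\xi$ form a set of measure $\lesssim\mu^2$. Thus $\mathcal T:L^1\to L^2$ has norm $\lesssim\mu$.

{\bf The case $p=3$.} In the elliptic case, or if $\mu\sim N$, we interpolate between $N^{1/2}$ and $N^2$. If $\mu\sim1$, we use $I\le\|f_1\|_{L^2}\|f_2\|_{L^2}$. There remains the hyperbolic case with $1\ll\mu\ll N$.

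Write $\xi=|\xi|\omega$ and $\eta=\rho\omega'$. As $\omega\cdot\omega'$ runs through $[-1,1]$, the function $|\eta|-|\xi-\eta|$ increases from $-|\xi|$ to $|\xi|$ with derivative $\sim\mu$. So $\omega\cdot\omega'$ is confined to an interval as in Lemma \ref{LCirc}, with $h\sim1/\mu$ and $\lambda\sim\ang{|\xi|-|\tau|}/\mu$. Integrating in $\rho$ and using H\"older's inequality, we get
$$\|\mathcal Tg(|\xi|\,\cdot)\|_{L^3(S^2)}\lesssim\mu^{-2/3+}\ang{|\xi|-|\tau|}^{-1/3}N\|g\|_{L^{3/2}(\R^3)}.$$
We take the third power and integrate against $|\xi|^2d|\xi|$. This costs one more logarithm and gives the claim.
\end{proof}

For a block of type $(N,L,\iota)$ and $2\le p\le\infty$ we use the scale invariant norm
$$\|u\|_{(p)}=N^{2-3/p}L^{1-1/p}\|u\|_{L^p}.$$
By H\"older's inequality, $\|u\|_{(2)}\lesssim\|u\|_{(p)}$. For blocks $u_j$ of type $(N_j,L_j,\iota_j)$ and $n\in\mathbb Z$ put $u_{j,n}(\xi)=\|u_j(\iota_j|\xi|+\cdot\,,\xi)\|_{L^2(n,n+1)}$. Cauchy-Schwarz in $\tau_1$ gives
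\begin{equation}\label{Maj}
u_1*u_2(\tau,\xi)\le\sum_{n_1,n_2}\int u_{1,n_1}(\xi_1)u_{2,n_2}(\xi_2)1_{\{|\tau-n_1-n_2-\iota_1|\xi_1|-\iota_2|\xi_2||\le2\}}d\xi_1 .
\end{equation}
Here $\xi_2=\xi-\xi_1$, and any weight depending on $\xi_1,\xi_2$ may be inserted on both sides. The sequences $y_j(n)=N_j^{2-3/p}\|u_{j,n}\|_{L^p}$ satisfy
\begin{equation}\label{Seq}
\|y_j\|_{\ell^1}\lesssim L_j^{1-1/p}\|y_j\|_{\ell^p}\le\|u_j\|_{(p)} .
\end{equation}
From (\ref{Maj}) and (\ref{Bip}) we obtain, for $N_1\le N_2$ and $\iota_1,\iota_2\ne0$,
\begin{equation}\label{Sup}
u_1*u_2(\tau,\xi)\lesssim(N_2\ang\xi)^{-1}\|u_1\|_{(\infty)}\|u_2\|_{(\infty)} .
\end{equation}

A \emph{triple} consists of types $(N_j,L_j,\iota_j)$, $j=0,1,2$, with $N_1\le N_2$ and $\iota_1,\iota_2\ne0$, whose supports allow $q_0=q_1+q_2$. Then $N_0\lesssim N_2$ and
\begin{equation}\label{Res}
\big|\iota_0|\xi_0|-\iota_1|\xi_1|-\iota_2|\xi_2|\big|\lesssim L_{\max}.
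\end{equation}
We put
$$\kappa=\min(N_2/N_0,N_0),\qquad\Theta=\begin{cases}\min(1,L_{\max}/N_{\min})^{1/2}&\text{if }\iota_0\ne0,\\1&\text{if }\iota_0=0.\end{cases}$$
By Heron's formula, $4|\xi_1\times\xi_2|^2$ is the product of the four numbers $\big||\xi_0|\pm|\xi_1|\pm|\xi_2|\big|$. Two of them are $\lesssim N_{\min}$. Together with (\ref{Res}) this gives
\begin{equation}\label{Ang}
|\xi_1\times\xi_2|\lesssim N_{\min}N_2\Theta .
\end{equation}
Let $C_p$ be the best constant in
$$\frac{N_2}{N_0L_0}\|u_1*u_2\|_{(p)}\le C_p\|u_1\|_{(p)}\|u_2\|_{(p)},$$
where $u_1*u_2$ is restricted to a block of type $(N_0,L_0,\iota_0)$. We call a triple \emph{exceptional} if
$$L_0+L_2\ll L_1\lesssim N_1\ll N_2 .$$
By (\ref{Res}) this forces $\iota_0=\iota_2$.

\begin{lemma}\label{LBl}
(a) If $i\ne j$ and $\iota_i\ne0$, then $C_p\lesssim N_{\min}^{0+}(N_i/L_j)^{1/p}$.

(b) We always have $C_p\lesssim N_1^2L_{\max}^{-1/p}$.

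(c) For non-exceptional triples, $\Theta C_p\lesssim N_1^{0+}\kappa^\gamma$.

(d) For exceptional triples, $\Theta C_p\lesssim N_1^{0+}\min(N_1,N_2/N_1)^{1/p}$.
\end{lemma}
\begin{proof}
(a) By (\ref{Sup}), $C_\infty\lesssim1$. For $p=2$ we dualize and apply Lemma \ref{LStr}(b), with the function of index $i$ in the first place and that of index $j$ in the third. Since $N_0N_1N_2\sim N_{\min}N_2^2$, this gives $C_2\lesssim N_{\min}^{0+}(N_i/L_j)^{1/2}$. Now interpolate.

(b) If $L_{\max}\in\{L_0,L_2\}$, use (a) with $i=1$. Otherwise use Young's inequality $L^1_\xi L^p_\tau*L^p_\xi L^1_\tau\subset L^p$. It gives $C_p\lesssim N_1(N_0/N_2)^{s_c-1}L_1^{-1/r}$. This suffices, because $s_c\ge\frac12$ and $N_2/N_0\lesssim N_1$.

(c) Let $N_1\ll N_2$. If $L_{\max}\gtrsim N_2$, the claim follows from (a). Otherwise $\iota_0=\iota_2$ and $L_1\lesssim L_0+L_2+N_1$. As the triple is not exceptional, $L_{\max}\sim L_0+L_2$, and we use (a) with $i=1$.

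Let $N_1\sim N_2$. The variable $\tau_0$ ranges over a set of measure $\lesssim L_0+|\iota_0|N_0$. Hence (\ref{Maj}), (\ref{Seq}) and Lemma \ref{LFix} give
$$C_p\lesssim N_0^{0+}\kappa^\gamma(1+|\iota_0|N_0/L_0)^{1/p}.$$
This suffices if $\iota_0=0$ or $L_0=L_{\max}$. In the remaining case use (a) with $i=0$.

(d) Use (a) with $(i,j)=(1,0)$ and with $(i,j)=(2,1)$, and note that $\Theta\lesssim(L_1/N_1)^{1/p}$.
\end{proof}

We say that a bilinear operator has \emph{weight} $\beta$ on a triple if its symbol is $\lesssim\beta N_2/N_0$ there.

\begin{lemma}\label{LSum}
Let $s_j=s_c+\sigma_j$ with $\sigma_1\ge0$ and $0\le\sigma_0\le\sigma_2$. Suppose that on a set of triples an operator has weights $\beta\lesssim1$ with
\begin{equation}\label{Hyp}
\beta C_p\,N_0^{\sigma_0}N_1^{-\sigma_1}N_2^{-\sigma_2}\lesssim N_1^{-\nu}
\end{equation}
for some $\nu>0$. If $\delta$ is small in terms of $\nu$ and $p$, the sum of the corresponding pieces is bounded as a map
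$$X_{\iota_1}^{s_1,1/r}\times X_{\iota_2}^{s_2,1/r}\to X_{\iota_0}^{s_0,b-1+\delta}.$$
If $\iota_0=0$, one may replace $s_0$ by $s_0+\delta$ in the target. Condition (\ref{Hyp}) holds in particular if
\begin{itemize}
\item[(i)] $\beta C_p\lesssim N_1^{0+}$ and $\sigma_1>0$, or
\item[(ii)] $\beta C_p\lesssim N_1^{0+}\kappa^\gamma$ and $s_0=s_1=s_2>s_*$.
\end{itemize}
\end{lemma}
\begin{proof}
The left side of (\ref{Hyp}) bounds the norm of one piece with values in $X_{\iota_0}^{s_0,-1/p}$. By Lemma \ref{LBl}(b) it is also $\lesssim N_1^2L_{\max}^{-1/p}$. A geometric mean of the two bounds is $\lesssim(N_1L_{\max})^{-4\delta}$. This pays for the factor $L_0^{\epsilon+\delta}$ and for the sums over the $L_j$ and $N_1$. For $N_1\ll N_2$ we have $N_0\sim N_2$ and sum in $\ell^p$. For $N_1\sim N_2$ the sum converges absolutely. If $\iota_0=0$, then $N_0\lesssim N_1+L_{\max}$ by (\ref{Res}), which pays for $N_0^\delta$.

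Case (i) is clear. For (ii) use $\kappa\lesssim(N_1N_2/N_0)^{1/3}$ and $s_*-s_c=\gamma/3$.
\end{proof}

If $N_1\ll N_2$, the weight $\Theta N_1/N_2$ satisfies $\beta C_p\lesssim N_1^{0+}$ on all triples, by Lemma \ref{LBl}(c),(d). We call terms of this weight \emph{negligible}.

Functions in $H^{s,\beta}$ are cut into blocks with $\iota=\sgn\tau$. The Fourier weight of $Y^s$ is comparable to
\begin{equation}\label{Yw}
\ang\xi^s(\ang\xi+|\tau|)\ang\tau^{b-1}\gtrsim\ang\xi^s\ang{|\tau|+|\xi|}^b .
\end{equation}
Unless stated otherwise, we cut functions in $Y^s$ into blocks with $\iota=-\sgn\tau$, and regard them as elements of $X_\iota^{s,b}$. These blocks have $L\ge N$. In particular, $\Theta=1$ whenever a factor belongs to $Y^s$.

The exceptional triples are handled by the seminorm $Z$. We write $\omega_j=\xi_j/|\xi_j|$.

\begin{lemma}\label{LPara}
Let $s>s_*$, $k\ge s_c$, $\iota=\pm1$ and $\bA=\Pi\bA$. Define $G$ by
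$$\widehat G(q_0)=\int_{M\le N_1\ll N_2}\big|\widehat A_0(q_1)-\iota\omega_2\cdot\widehat\bA(q_1)\big|\,|\widehat u(q_2)|\,dq_1 .$$
Then
$$\|G\|_{X_\iota^{k,b-1+\delta}}\lesssim\big(\|A_0\|_{Y^s}+\|\bA\|_{H^{s,b}}+\|A\|_Z\big)\|u\|_{X_\iota^{k,1/r}}.$$
\end{lemma}
\begin{proof}
Here we cut both $A_0$ and $\bA$ into blocks with $\iota_1=\sgn\tau_1$. By (\ref{Ang}), $|\omega_2\cdot\widehat\bA|\lesssim\Theta|\widehat\bA|$. By (\ref{Yw}), $\widehat A_0$ is $\min(1,L_1/N_1)^{1/2}$ times the transform of a function in $H^{s,b}$. So the weight is $\Theta$, and the non-exceptional triples are covered by Lemma \ref{LSum}(i).

Consider an exceptional triple. Since $|\omega_0-\omega_2|\lesssim\Theta N_1/N_2$, we may, up to a negligible term, replace the kernel by
$$\min_{j=0,2}\big|\widehat A_0(q_1)-\iota\omega_j\cdot\widehat\bA(q_1)\big| .$$
Restrict $q_0$ and $q_2$ to layers $n_j\le\tau_j-\iota|\xi_j|<n_j+1$, and put $c=n_0-n_2$. Then $\ang c\ll L_1$, and $\tau_1-c$ differs by at most $1$ from
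$$\iota(|\xi_2+\xi_1|-|\xi_2|)=-\iota(|\xi_1-\xi_0|-|\xi_0|).$$
For fixed $q_2$, the variable $q_1$ therefore lies in a set $K$ with $\xi'=\xi_2$ and $\nabla\phi=\iota\omega_0$. For fixed $q_0$, it lies in a set $K$ with $\xi'=-\xi_0$ and $\nabla\phi=\iota\omega_2$. By Schur's test, the operator between the two layers has norm at most $N_1^{-\delta_0}\|A\|_Z$ on $L^p$.

Summing over the layers costs $L_0^{1/p}L_2^{1/r}$. In the norms of the lemma the triple thus contributes $\lesssim N_1^{2\delta-\delta_0}\|A\|_Z$. For each $N_1$ there are $O(\log^3N_1)$ choices of the $L_j$, and the claim follows.
\end{proof}

\section{Proof of (\ref{E1}) - (\ref{E4}) and of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of (\ref{E1}) - (\ref{E4})] Put $\sigma=s-s_c$.

\noindent{\bf Proof of (\ref{E1}):}
The terms containing $\varrho$ are $\lesssim M^{-1}\|V\|$. All other terms are bilinear in $A_\pm,A_0,w$, with symbols $\lesssim N_2/N_0^2$ uniformly in $M$. The same is true of $\Lambda^{-1}[A_j,A_k]$. We show that they are bounded in $Y^{s+\delta}$. This proves (\ref{E1}), and also
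\begin{equation}\label{AA}
\|\Lambda^{-1}[A_j,A_k]\|_{Y^s}\lesssim\|V\|^2 .
\end{equation}
Take $\iota_0=0$. By (\ref{Yw}) we have to multiply the symbol by $N_0+L_0$ and estimate in $X_0^{s+\delta,b-1}$.

If $L_0\lesssim N_0$, the weight is $1$, and Lemmas \ref{LBl}(c) and \ref{LSum}(ii) apply.

If $L_0\gg N_0+L_1+L_2$, then $\iota_1=\iota_2$ and $L_0\sim N_1\sim N_2$. As $L_j\ll N_j$ for $j=1,2$, both factors are $A_{\iota_1}$. By (\ref{SymE}) the symbol is then $\lesssim1/N_0$, and the weight is $1$ again.

If $N_0\ll L_0\lesssim L_1+L_2$, the Fourier weight of $Y^{s+\delta}$ is $\lesssim N_0^{s+\delta}(L_1^b+L_2^b)$. We apply Young's inequality $L^p*L^1\subset L^p$ in $\tau$, and then (\ref{Pr2}) with $k=s-1$.

\noindent{\bf Proof of (\ref{E2}):}
We have $Y^s\subset X_0^{s+1-\delta,b-1+\delta}$. Now combine (\ref{Pr1}) with the product law $\hH^b\cdot\hH^{b-1+\delta}\subset\hH^{b-1+\delta}$ on $\R$.

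\noindent{\bf Proof of (\ref{E3}):}
In the rest of this chapter constants may depend on $M$. The term $\mathcal L\bA$ is trivial. By (\ref{AA}) we may regard the cubic term as bilinear, with one factor $\Lambda^{-1}[A_j,A_k]\in Y^s$. All bilinear terms have weight $1$. They even have weight $\Theta$. This is clear if a factor lies in $Y^s$ or if $N_{\min}<M$, and otherwise it follows from (\ref{Null}) and (\ref{Ang}).

Consider first the part of $\mathcal N_\iota$ in which $M\le N_1\ll N_2$, the first factor is $A_0$ or $\bA$, and the second factor is $A_\iota$. The last two terms of (\ref{SymH}) are negligible by (\ref{Null}). The remaining terms add up to
$$-\Pi\Big[\frac{|\xi_0|+|\xi_2|}{2|\xi_0|}\widehat A_0(q_1)-\iota\omega_0\cdot\widehat\bA(q_1),\ \widehat A_\iota(q_2)\Big].$$
Up to negligible terms this is covered by Lemma \ref{LPara}.

In all other parts, the non-exceptional triples are covered by Lemmas \ref{LBl}(c) and \ref{LSum}(ii). In an exceptional triple the second factor is $A_\iota$, because $L_2\ll N_2$ and $\iota_2=\iota_0$. Since $w$ occurs only together with $A_0$, two cases remain. Either $N_1<M$, and Lemma \ref{LBl}(d) gives $\Theta C_p\lesssim1$. Or the first factor is $\Lambda^{-1}[A_j,A_k]$, and the term is negligible.

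\noindent{\bf Proof of (\ref{E4}):}
Fix $K$ and use the notation of Lemma \ref{LK}. We have
$$(\partial_t\mp i\Lambda)A_\pm'=\chi_T\mathcal N_\pm(V_T)+\mathcal R_\pm .$$
On each of the half lines $t\ge1$ and $t\le-1$, the remainder $\mathcal R_\pm$ is $\chi'$ times a free wave, and it vanishes in between. Thus $|\widehat{\mathcal R}_\pm|\le g(\xi)$ with $\|\ang\xi^sg\|_{L^p}\le C\|V'\|$. On $K$ we divide by $i(\tau\mp|\xi|)$, which has modulus at least $d$. Both terms are in the range of $\Pi$, so the scalar product with $v$ gains a factor $\theta$. The remainder therefore contributes at most
$$C\theta d^{-1}|K'|^{1/2}\|g\|_{L^2(|\xi|\sim\mu)}\le C\mu^{-\sigma}\|V'\|$$
to $\int_K|\widehat{\chi_TA_0'}-v\cdot\widehat{\bA'}|$. The term $\varrho$ in $\mathcal M_0$ contributes $\lesssim\mu^{-1-\sigma}T^{-\epsilon}\|V\|$.

The other terms are bilinear. We move $\chi_T$ to the first factor. Together with the cutoff in $V_T$ this costs $T^{-2\epsilon}$. Cut the factors into blocks $u_1,u_2$. It suffices to show that each pair contributes
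\begin{equation}\label{Goal}
\lesssim\mu^{0+}(N_1N_2)^{\gamma/3}\|u_1\|_{(p)}\|u_2\|_{(p)} .
\end{equation}
Indeed, $\|u_j\|_{(p)}$ decays like $N_j^{-\sigma}L_j^{-\epsilon}$, while $N_2\gtrsim\mu$ and $\sigma-\gamma/3=2\delta_0$.

Form $\Theta$ with $(N_0,L_0,\iota_0)=(\mu,d,\sgn\tau)$. Since $\theta\lesssim\Theta$, the symbols coming from $\mathcal M_0$ and from $\mathcal N_\pm$ are all $\lesssim\Theta\theta N_2/(\mu d)$. Let $\widetilde C_p$ be the best constant in
$$\frac{\theta N_2}{\mu d}\int_Ku_1*u_2\le\widetilde C_p\|u_1\|_{(p)}\|u_2\|_{(p)}.$$
We use (\ref{Sup}), and Lemma \ref{LStr}(b) with $1_{-K}$ in the second place. This gives
\begin{equation}\label{Ct}
\widetilde C_\infty\lesssim\theta,\qquad\widetilde C_2\lesssim\mu^{0+}(N_2/L_j)^{1/2}\quad(j=1,2).
\end{equation}

\emph{Case 1: $N_2\le8\mu$.} By (\ref{Maj}) we are led to kernels on $(\xi_1,\xi_2)$ of the form
$$1_{\{|\phi(\xi_1+\xi_2)-\iota_1|\xi_1|-\iota_2|\xi_2|+n|\le4\}} .$$
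Since $|\xi'+\xi_j|\sim N'$, their integrals in $\xi_j$ are $\lesssim N_j^2$ by (\ref{Bip}). Schur's test gives $\widetilde C_2\lesssim(N_1/d)^{1/2}$. With (\ref{Ct}) we also get $\widetilde C_2\lesssim\mu^{0+}(\mu/L_{\max})^{1/2}$. Hence
$$\Theta\widetilde C_2\lesssim\mu^{0+}\lambda^{1/2},\qquad\lambda=1+\min(N_1/d,\ \mu/N_1).$$
Now $\lambda\lesssim\theta^{-1}$ and $\lambda\lesssim(N_1\mu)^{1/3}$. Interpolation yields
$$\Theta\widetilde C_p\lesssim\mu^{0+}\lambda^{1/p}\theta^{1-2/p}\lesssim\mu^{0+}\lambda^{3/p-1},$$
which implies (\ref{Goal}).

\emph{Case 2: $N_2\ge16\mu$ and $L_1+L_2\gtrsim N_2$.} Here $\widetilde C_p\lesssim\widetilde C_2\lesssim\mu^{0+}$ by (\ref{Ct}).

\emph{Case 3: $N:=N_2\ge16\mu$ and $L_1+L_2\ll N$.} The factors come from $A_{\iota_1}$ and $A_{\iota_2}$, and $N_1\sim N$. Since $|\tau|<2\mu$, we have $\iota_1=-\iota_2$. This is the case in which the cancellation of \cite{MS} is needed. Put
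$$v_j=\iota_j\omega_j,\quad\alpha=\min_j|v_j-v|,\quad\ell=\ang c,\quad W=1+\frac{\mu d}{\min(N,N')}+\mu\theta\alpha .$$
We have $|\xi_1\times\xi_2|=|\xi_j\times\xi|\lesssim N\mu(\theta+\alpha)$, and so $|v_1-v_2|\lesssim\mu(\theta+\alpha)/N$. It follows that
\begin{equation}\label{vj}
\mu\theta|v_j-v|\lesssim W\qquad(j=1,2).
\end{equation}

The term $\mathcal H$ enters $\widehat{\bA'}$ as $\Pi\widehat{\mathcal H}/(|\xi|^2-\tau^2)$. The first two terms of (\ref{SymH}) thus have symbols $\lesssim\theta(\theta+\alpha)/d\lesssim NW/(\mu^2d)$. We combine the third term with the contribution of (\ref{SymE}) to $A_0'$. Their sum is $i\iota_1[u_k,u_k']$ times
$$\sum_{j=1,2}|\xi_j|\Big(\frac1{|\xi|^2}-\frac{\Pi v\cdot v_j}{|\xi|^2-\tau^2}\Big)
=\sum_{j=1,2}\frac{|\xi_j|}{|\xi|^2-\tau^2}\Big(\frac{(v\cdot\xi)^2-\tau^2}{|\xi|^2}-\Pi v\cdot(v_j-v)\Big).$$
Here we used $\Pi v\cdot v=1-(v\cdot\xi)^2/|\xi|^2$. By Lemma \ref{LK} and (\ref{vj}), the total symbol is therefore
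\begin{equation}\label{Tot}
\lesssim\frac N{\mu^2d}(W+\ell).
\end{equation}

Let $\xi=\xi_1+\xi_2$ and $h=\iota_1|\xi_1|+\iota_2|\xi_2|-\phi(\xi)$. By (\ref{Maj}) we have to estimate
$$\mathcal I_n(m)=\iint_{\xi\in K',\ |h-n|\le4}m\,f_1(\xi_1)f_2(\xi_2)\,d\xi_1d\xi_2$$
for $m=W$ and $m=\ell$, where $f_j=u_{j,n_j}$ and $n=c-n_1-n_2$. We claim that, uniformly in $n$,
\begin{equation}\label{Core}
\mathcal I_n(W)\lesssim\mu^{2+}d\,\|f_1\|_{L^2}\|f_2\|_{L^2}.
\end{equation}
To prove this, normalize $\|f_j\|_{L^2}=1$ and treat the three terms of $W$ in turn.

First, $\mathcal I_n(1)\le|K'|\lesssim\mu^2d$.

Second, $\mathcal I_n(1)\lesssim\mu^{1+}N'$ by Lemma \ref{LStr}(a). If $N'\gg N$, then (\ref{Bip}) with $|J|\sim\mu$ and Schur's test give $\mathcal I_n(1)\lesssim\mu N$.

Third, for fixed $\xi_1$ we have $\nabla_\xi h=v_2-v$, and for fixed $\xi_2$ we have $\nabla_\xi h=v_1-v$. In both cases $h$ is, up to a constant, a signed sum of two distance functions. It thus has $O(1)$ intervals of monotonicity on every line. We integrate along the edges of the box containing $K'$ and obtain
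$$\int_{K'}|\nabla_\xi h|\,1_{\{|h-n|\le4\}}\,d\xi\lesssim\mu^2\theta .$$
By Schur's test, $\mathcal I_n(\alpha)\lesssim\mu^2\theta$. This proves (\ref{Core}). By (\ref{Seq}), the term $W$ in (\ref{Tot}) contributes $\lesssim\mu^{0+}\|u_1\|_{(2)}\|u_2\|_{(2)}$, which is sufficient.

It remains to treat the term $\ell$. We have $\iota_1|\xi_1|+\iota_2|\xi_2|=\bar v\cdot\xi$, where $\bar v$ is a convex combination of $v_1$ and $v_2$. Moreover $|(v_j-v)\cdot\xi|\lesssim\mu|v_j-v|(\theta+|v_j-v|)$. Lemma \ref{LK} and (\ref{vj}) give $|h|\lesssim W$ if both $|v_j-v|\le\theta$, and $d\lesssim W$ otherwise. Also $d/\kappa\lesssim W$. On the domain of $\mathcal I_n$ we therefore have
$$W\gtrsim W_n:=\min(d,\ang n)+d/\kappa .$$
So (\ref{Core}) bounds $\mathcal I_n(1)$ on $L^2\times L^2$ by $\mu^{2+}d/W_n$. On $L^\infty\times L^\infty$ it is bounded by $|K'|N^3/\mu$, by (\ref{Bip}). Since $\ell\le d\lesssim\mu$, interpolation gives
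$$\frac{N\ell}{\mu^2d}\,\mathcal I_n(1)\lesssim\mu^{0+}(\ell/W_n)^{2/p}\,y_1(n_1)y_2(n_2).$$
The pairs $(n_1,n_2)$ with $W_n\gtrsim\ell$ are summed by (\ref{Seq}). Now let $W_n\sim m$ for a dyadic $m\ll\ell$. Then $|c-n_1-n_2|\lesssim m$, so that $L_j\gtrsim\ell$ for some $j$. We sum first over this $n_j$, which takes $O(m)$ values. H\"older's inequality and (\ref{Seq}) gain a factor $(m/\ell)^{1-1/p}$. These pairs thus contribute
$$\lesssim\mu^{0+}(\ell/m)^{3/p-1}\|u_1\|_{(p)}\|u_2\|_{(p)} .$$
Finally $\ell/m\lesssim\kappa\lesssim(N_1N_2)^{1/3}$, and there are $O(\log\mu)$ values of $m$. This proves (\ref{Goal}).
\end{proof}

\begin{prop}\label{PC}
Let $s>s_*$, $M\ge M_0(R)$ and $T\le T_0(R,M)$. If $a_\pm$ and $\varrho_0$ have $\hH^s$-norm at most $R$, then (\ref{It}) is a contraction on a ball of radius $CR$ in the norm
$$\|V\|+T^{\delta/4}\|(\chi_TA_0,\bA)\|_Z .$$
For smooth data with $\ba=\Pi\ba$, the fixed point is a smooth solution of (\ref{Ev}) on $[0,T]$ with $\bA(0)=\ba$ and $E(0)=e$.
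\end{prop}
\begin{proof}
The space is complete by Fatou's lemma. We first choose $M$ so that the terms in (\ref{E1}) are small. By (\ref{Lin}), (\ref{Cut}), (\ref{E2}) and (\ref{E3}), the Duhamel terms carry a factor $T^{\delta/4-3\epsilon}$. By (\ref{E4}), the second part of the norm of $V'$ carries a factor $T^{\delta/4-2\epsilon}$. Both are small for small $T$.

Let the data be smooth. Then $V$ is smooth in $x$. For fixed $t$, the equations for $(A_0,w)$ are a contraction in $\hH^s$ by (\ref{Pr2}). So $(A_0,w)$ is a smooth function of $(A_\pm,\varrho)$, and $V$ is smooth in $t\in[0,T]$ as well. Uniqueness for (\ref{eL}) gives $E(0)=e$. The equations (\ref{Sys}) say that $E_j=F_{0j}$, and that
$$\mathcal E_i=D_0E_i-D_jF_{ji},\qquad\Gamma=D_jE_j-\varrho$$
satisfy $\Pi\mathcal E=0$ and $P\Gamma=0$. By (\ref{Id}) we have $D_0\Gamma=D_j\mathcal E_j$. We apply $P$ and $1-P$ and obtain
$$\mathcal E=\nabla\Delta^{-1}P([A_0,\Gamma]-[A_j,\mathcal E_j]),\qquad\partial_t\Gamma=(1-P)([A_j,\mathcal E_j]-[A_0,\Gamma]).$$
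For large $M$, the first identity and (\ref{Pr2}) give $\|\mathcal E\|_{\hH^s}\lesssim\|\Gamma\|_{\hH^s}$. Since $\Gamma(0)=0$, the second identity and Gronwall's lemma give $\Gamma=0$ and $\mathcal E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We transform the data by $U_0=e^\psi$ from Lemma \ref{LData}. Their new size is bounded independently of $M$, so Proposition \ref{PC} applies for large $M$. Call the resulting potential $B$. We solve
$$\partial_tU=UB_0,\qquad U(0)=U_0^{-1}.$$
Put $b'=\frac1r+\frac\epsilon2$. We have $B_0\in Y^s\subset X_0^{s+1,b-1}$. By Lemma \ref{LPr}, multiplication by an element of $X_0^{s+1,b'}$ is bounded on $X_0^{s+1,b-1}$. By (\ref{Lin}) and (\ref{Cut}) we thus obtain $U-I\in X_0^{s+1,b'}$ by contraction, on a possibly shorter interval depending only on $R$.

For smooth data, $U$ is smooth and takes values in $\mathcal G$. The transform (\ref{GT}) of $B$ is in temporal gauge and has the given data. Its curvature is $UF[B]U^*$. The Lipschitz bound follows from (\ref{Pr1}).
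\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $k=l+1$, $\sigma=k-s_c$ and $\sigma'=s-s_c$. The hypotheses give
\begin{equation}\label{sig}
0<\sigma'\le\sigma,\qquad\sigma'+\tfrac1p<2\sigma .
\end{equation}
In particular $\sigma>\frac1{2p}\ge\frac\gamma3$, so that $k>s_*$.

We apply Lemma \ref{LData} once to obtain a spatial potential in $\hH^k$. We apply it again, with $k$ in place of $s$ and with $M$ as large as Proposition \ref{PC} requires; the component $a_0$ plays no role in this. Let $U_0\in I+\hH^{s+1}$ be the composite transformation. Proposition \ref{PC}, at regularity $k$, gives a fixed point $V$. We put $B=(\chi_TA_0,\bA)$. Then $B_0\in Y^k$, $\mathbf B\in H^{k,b}$ and $\|B\|_Z<\infty$, with Lipschitz dependence on the data.

The transform (\ref{GT}) of $B$ is in Lorenz gauge if and only if
\begin{equation}\label{WM}
\partial^\alpha\partial_\alpha U=\partial^\alpha U\,U^{-1}\partial_\alpha U+\partial^\alpha U\,B_\alpha-UB_\alpha U^{-1}\partial^\alpha U+U\partial^\alpha B_\alpha .
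\end{equation}
It has the given data if
$$U(0)=U_0^{-1},\qquad\partial_tU(0)=U(0)B_0(0)-a_0U(0)\in\hH^s .$$
This is an equation of wave map type, and we treat it in the manner of \cite{KM1}. Replace $U^{-1}$ by $U^*$. With $b'=\frac1r+\frac\epsilon2$ let
$$\|u\|_*=\|\Lambda u\|_{H^{s,b'}}+\|\partial_tu\|_{H^{s,b'}} .$$
By (\ref{Lin}) and (\ref{Cut}), applied to the half waves, we obtain a contraction for $U-I$ in this norm on a short interval, provided that for scalar functions
\begin{align}
\|uG\|_{H^{s,b-1}}&\lesssim\|u\|_*\|G\|_{H^{s,b-1}},\label{W1}\\
\|\partial^\alpha u\,\partial_\alpha u'\|_{H^{s,b-1}}&\lesssim\|u\|_*\|u'\|_*,\label{W2}\\
\|B^\alpha\partial_\alpha u\|_{H^{s,b-1}}&\lesssim\big(\|B_0\|_{Y^k}+\|\mathbf B\|_{H^{k,b}}+\|B\|_Z\big)\|u\|_*,\label{W3}\\
\|\partial^\alpha B_\alpha\|_{H^{s,b-1}}&\lesssim T^{-\epsilon}(1+\|V\|)\|V\|.\label{W4}
\end{align}
In the proofs we take $\iota_0=\sgn\tau_0$.

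\noindent{\bf Proof of (\ref{W1}):}
We index the dyadic parameters of the factors by $u$ and $G$. If $L_G\lesssim N_u$, we take $N_u\widehat u$ and $\widehat G/L_G$ as inputs. The weight is $L_G/N_u$, and Lemmas \ref{LBl}(a) and \ref{LSum}(i) apply.

Let $L_G\gg N_u$. By (\ref{Pr1}) it suffices to estimate the convolution in $\tau$ for fixed spatial frequencies. If $L_u\ll L_G$, then $L_0\sim L_G$, and we use Young's inequality. If $L_u\gtrsim L_G$, the convolution is supported in $O(1)$ intervals of length $O(L_u)$. On these the weight $\ang{|\tau_0|-|\xi_0|}^{b-1}$ has $L^p$-norm $\lesssim L_u^\epsilon$. By H\"older's inequality the convolution is bounded by $L_u^{-b'}L_G^{1/r-\epsilon}$ times the product of the weighted $L^p_\tau$-norms. The sum of $L_u^{\epsilon-b'}L_G^{1/r-\epsilon}$ over $L_G\lesssim L_u$ converges.

\noindent{\bf Proof of (\ref{W2}):}
Here and in (\ref{W3}) we take $(\ang\xi+|\tau|)\widehat u$ as input. For the Minkowski product we have $2q_1\cdot q_2=q_0\cdot q_0-q_1\cdot q_1-q_2\cdot q_2$. The weight is therefore
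$$\min\Big(1,\ \frac{L_0+L_2}{N_1}+\frac{L_1}{N_2}\Big),$$
and Lemmas \ref{LBl}(a) and \ref{LSum}(i) apply.

\noindent{\bf Proof of (\ref{W3}):}
By (\ref{Ang}) the weight is $\Theta N_0/N_2$. Since $\kappa^\gamma\lesssim N_2/N_0$, non-exceptional triples fall under Lemma \ref{LSum}(i). So do exceptional triples with $N_1<M$.

Suppose that $B$ is the first factor, $M\le N_1\ll N_2$ and $\iota_0=\iota_2$. We treat this part as a whole. Its kernel is
$$\lesssim|\widehat B_0-\iota_2\omega_2\cdot\widehat{\mathbf B}|+\min(1,L_2/N_2)|\widehat B_0| .$$
The first term is covered by Lemma \ref{LPara}, and the second by Lemmas \ref{LBl}(a) and \ref{LSum}(i).

If $B$ is the second factor and the triple is exceptional, the left side of (\ref{Hyp}) is, by Lemma \ref{LBl}(d),
$$\lesssim N_1^{0+}\min(N_1,N_2/N_1)^{1/p}(N_2/N_1)^{\sigma'-\sigma}N_1^{-\sigma}\le N_1^{0+}N_1^{\max(-\sigma,\ \sigma'+1/p-2\sigma)} .$$
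By (\ref{sig}) the exponent is negative.

\noindent{\bf Proof of (\ref{W4}):}
The term $\dv\mathbf B=(1-P)\dv\mathbf B$ is trivial. Outside the region $|\xi|/2\le|\tau|\le2|\xi|$, the term $\partial_tB_0$ is controlled by $\|B_0\|_{X_0^{k,b}}$. Inside it we use $B_0=\chi_T\mathcal M_0(V)$. The term $\varrho$ is harmless, and the bilinear terms have weight $1$. By Lemma \ref{LBl}(a) with $i=1$, the left side of (\ref{Hyp}) is
$$\lesssim N_1^{1/p+}N_0^{\sigma'}(N_1N_2)^{-\sigma}\lesssim N_1^{\sigma'+1/p-2\sigma+},$$
and (\ref{sig}) applies again.

For smooth data the fixed point $U$ is smooth. We check that it takes values in $\mathcal G$. The original equation (\ref{WM}) has a local smooth solution. The equation is invariant under $U\mapsto(U^*)^{-1}$, which replaces the transformed potential $A$ by $-A^*$. Taking the trace of the Lorenz condition gives $\partial^\alpha\partial_\alpha\log\det U=0$. By uniqueness, this solution is $\mathcal G$-valued. It therefore also solves the modified equation, and by uniqueness and continuation it equals $U$ on the whole interval. The transform (\ref{GT}) of $B$ is the desired solution. The Lipschitz bounds for $A$ in $\hH^s$ and for $F=UF[B]U^*$ in $\hH^l$ follow from (\ref{Pr1}).
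\end{proof}

\section{Proof of Theorem \ref{T3}}

We first show that the ratio of the two norms in the theorem is unbounded. The higher order terms are controlled by our well-posedness results at a higher regularity. Let $\nu>0$ be small, and put
$$k=s_1=s_*+\nu\quad\text{in case (a)},\qquad k=\tfrac s2+\tfrac1r+\nu,\ \ s_1=s\quad\text{in case (b)}.$$
Then $k>l+1$, and the problem is well-posed in $\mathcal D^{s_1,k-1}$. Data with $a_0=e=0$ satisfy the Gauss law for every $\ba$. By chapter 6 the map $\ba\mapsto A$ is $C^\infty$ near $0$, from $\hH^k$ to $C^0([0,T_0],\hH^{s_1})$, for some $T_0\le1$. Its Taylor expansion reads
\begin{equation}\label{Tay}
A=A^{(1)}+A^{(2)}+O(\|\ba\|^3_{\hH^k}).
\end{equation}
If $\dv\ba=0$, then $A_0^{(1)}=0$ and $\bA^{(1)}=\cos(t|\nabla|)\ba$. With $J=[A_j^{(1)},\partial_tA_j^{(1)}]$, the Gauss law gives
$$\partial_t\dv\bA^{(2)}=-J\quad\text{in case (a)},\qquad(\partial_t^2-\Delta)A_0^{(2)}=-J\quad\text{in case (b)},$$
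in both cases with zero data.

Let $N$ be large. Put $\mu=1$ in case (a) with $r\le\frac32$, and $\mu=N^{1/2}$ otherwise. We write $\eta=(\eta_\perp,\eta_3)$ and set
$$\Sigma=\Big\{N\le\eta_3\le2N,\ |\eta_\perp|\le\frac N{10\mu}\Big\},\qquad\widehat\varphi(\eta)=1_\Sigma(\eta)\frac{(0,-\eta_3,\eta_2)}{(\eta_2^2+\eta_3^2)^{1/2}} .$$
Choose $g_1,g_2\in\mathfrak g$ with $[g_1,g_2]\ne0$, and let $\ba=g_1\operatorname{Re}\varphi+g_2\operatorname{Im}\varphi$. Then $\dv\ba=0$ and $\|\ba\|_{\hH^k}\sim N^k(N^3/\mu^2)^{1/p}$. With $z_\pm=|\eta|\pm|\eta-\xi|$, the spatial Fourier transform of $J$ is
$$\frac i4[g_1,g_2]\int\widehat\varphi(\eta)\cdot\widehat\varphi(\eta-\xi)\,\big(z_+\sin(tz_-)+z_-\sin(tz_+)\big)\,d\eta .$$
The scalar product is at least $\frac12$ on its support. For the $\xi$ considered below, this support has measure $\sim N^3/\mu^2$. We fix $t\in(0,T_0]$ and allow constants to depend on $t$.

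{\bf Case (a).} Let $\Omega=\{1\le\xi_3\le2,\ \mu/200\le|\xi_\perp|\le\mu/100\}$. Here $z_-=\xi\cdot(2\eta-\xi)/z_+\in[\frac12,3]$ and $z_+\sim N$. Since $|\xi|\sim\mu$, we get $|\widehat{\bA^{(2)}}(t,\xi)|\gtrsim N^4\mu^{-3}$ on $\Omega$. The part of $A^{(2)}(t)$ with frequencies in $\Omega$ thus has $\hH^{s_1}$-norm
$$\gtrsim\mu^{k-3+6/p}N^{-2(k-s_c)}\|\ba\|_{\hH^k}^2\ge N^{-2\nu}\|\ba\|_{\hH^k}^2 .$$
In the last step we used that the factor in front equals $1$ for $k=s_*$, by the choice of $\mu$.

{\bf Case (b).} Let $\Omega=\{N/4\le\xi_3\le N/2,\ |\xi_\perp|\le\mu/100,\ |\cos(t|\xi|)|\ge\frac12\}$, which has measure $\sim N^2$. Here $|z_--|\xi||\le\frac1{100}$, and hence
$$\int_0^t\sin((t-t')|\xi|)\sin(t'z_-)\,dt'=-\frac t2\big(\cos(t|\xi|)+\vartheta\big)+O(N^{-1}),\qquad|\vartheta|\le\tfrac1{100}.$$
The same integral with $z_+$ is $O(N^{-1})$. Thus $|\widehat{A_0^{(2)}}(t,\xi)|\gtrsim N^2$ on $\Omega$, and
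$$\|A_0^{(2)}(t)\|_{\hH^s}\gtrsim N^{s+2/r-2k}\|\ba\|_{\hH^k}^2=N^{-2\nu}\|\ba\|^2_{\hH^k}.$$

Now multiply $\ba$ by a constant so that $\|\ba\|_{\hH^k}=N^{-3\nu}$. The part of $A^{(2)}$ just found has norm $\gtrsim N^{-8\nu}$. The term $A^{(1)}$ does not contribute to this part, and the remainder in (\ref{Tay}) is $O(N^{-9\nu})$. Since $\|\ba\|_{\hH^{l+1}}\sim N^{l+1-k-3\nu}$, we obtain
$$\frac{\|A(t)\|_{\hH^s}}{\|\ba\|_{\hH^{l+1}}}\gtrsim\begin{cases}(N/\mu)^{k-s}N^{-5\nu}&\text{in case (a)},\\ N^{k-l-1-5\nu}&\text{in case (b)}.\end{cases}$$
For small $\nu$ this tends to infinity with $N$.

Given $n$, we can thus find $\ba$ with $\|\ba\|_{\hH^{l+1}}<1/n$ for which the ratio exceeds $n^2$. By continuity in $\hH^k$ we may take $\ba\in C_c^\infty$. The solution then has compact support in $[0,T_0]\times\R^3$. For large $y$, the sum of its translates by $(jy,0,0)$, $j=1,\dots,m$, is again a solution. The spatial Fourier transforms of the data and of the solution are multiplied by $S_m(y\xi_1)$, where $S_m(x)=\sum_{j=1}^me^{-ijx}$. As $y\to\infty$, both norms are in the limit multiplied by
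$$\Big(\frac1{2\pi}\int_0^{2\pi}|S_m|^p\,dx\Big)^{1/p}\sim m^{1/r}.$$
We choose $m$ so that the data have norm $\sim1/n$, and then $y$ large. The solution at time $t$ has norm $\gtrsim n$. This proves Theorem \ref{T3}. \qed

\end{document}
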